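\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\qqq{\,,\quad~\forall}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cM{{\mathcal M}}
\def\cQ{{\mathcal Q}}
\def\ffp{\mathfrak{p}}
\def\ffm{\mathfrak{m}}
\def\rmax{\R_+^{\rm max}}
\def\eps{\varepsilon}
\newcommand{\ie}{{\it i.e.\/}\ }
\newcommand{\cf}{{\it cf.\/}\ }

\title[Witt algebras in characteristic $1$]{Witt algebras in characteristic $1$, dual numbers and dequantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the structure of the Witt algebra $W(K,\rho)$ which Connes and Consani attach, by means of entropy, to a perfect semi-ring $K$ of characteristic one. After removing the hypothesis that the idempotent integrals exist, we answer the two questions left open in their work: we give necessary and sufficient conditions for $W(K,\rho)$ to be non-zero and for the deformed semi-ring to inject in it. The algebra $W(K,\rho)$ is always lattice-ordered and its nilradical has square zero. We show that a real algebra embeds in some $W(K,\rho)$ if and only if it embeds in a product of rings of dual numbers over ordered fields. For complete bounded semi-rings we compute the Gelfand spectrum. Finally, we prove that on complete semi-rings the Witt construction is an equivalence of categories, inverse to dequantization.
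\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The aim of this paper is to describe the Witt algebra of an arbitrary perfect semi-ring of characteristic one. Let $K$ be such a semi-ring, with idempotent addition $\vee$ and associated order $\leq$. Let $\rho\leq 1$ be a multiplicatively cancellative element, and let $S(s)=-s\log s-(1-s)\log(1-s)$ be the entropy. Connes and Consani proved (\cite{CC}, Theorem 2.20) that the idempotent integral
\begin{equation}\label{witt}
x+y:=\sup_{s\in[0,1]}\ \rho^{-S(s)}\,x^s\,y^{1-s}
\end{equation}
defines a new addition on the localization $K_\rho$, and that the Grothendieck ring $W(K,\rho)$ of the resulting semi-ring is an algebra over $\R$. The existence of the integrals is a hypothesis of their theorem. Two questions are left open right after its proof: when is $W(K,\rho)\neq 0$, and when is the natural map $\tau:K_\rho\to W(K,\rho)$ injective?

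Connes \cite{Co} then constructed the integrals by a $\rho$-adic completion, for multiplicatively cancellative semi-rings and for elements lying between two powers of $\rho$. In that setting he proved that $W\neq0$ when $\rho\ne 1$, and he completed $W$ to a Banach algebra $\overline W$. He also showed that entropy is forced among the laws of the form $\sup_s w(s)x^sy^{1-s}$ with $w\geq1$ (\cf also \cite{MT}). Leichtnam \cite{Le} identified the Banach perfect semi-{\em fields} with spaces of continuous functions, and deduced the spectrum of $\overline W$ in that case. These results exclude infinitesimal elements, infinitely large elements and the failure of cancellation. All three are allowed in \cite{CC}, and we shall see that each of them affects $W(K,\rho)$.\vspace{.05in}

Our main result holds for every $(K,\rho)$. In \S\ref{closure} we construct a canonical extension $K_\rho^\dagger$ of $K_\rho$ in which the integrals \eqref{witt} exist. It equals $K_\rho$ under the hypothesis of \cite{CC}, so that it extends the definition of $W=W(K,\rho)$ to all cases. Then the following facts hold (Theorems \ref{kernel}, \ref{nil}, \ref{embed} and Corollary \ref{answer}).\vspace{.05in}

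$\bullet$~$W$ is a lattice-ordered algebra. For $x,y\in K_\rho^\dagger$, one has $\tau(x)\leq\tau(y)$ if and only if there exists $u\geq x$ in $K_\rho^\dagger$ such that
$$
xu\leq yu\vee\rho^nu^2\qqq n\in\N.
$$
This gives a necessary and sufficient condition for the injectivity of $\tau$.\vspace{.05in}

$\bullet$~$W=0$ if and only if there exists $z\in K$ with $\rho^nz\geq1$ for all $n\in \N$.\vspace{.05in}

$\bullet$~The nilradical of $W$ has square zero. It consists of the differences $\tau(x)-\tau(y)$ of elements at $\rho$-adic distance zero.\vspace{.05in}

$\bullet$~A commutative real algebra embeds in some $W(K,\rho)$ {\em if and only if} it embeds in a product of algebras $F[\epsilon]/(\epsilon^2)$, where the $F$ are ordered fields containing $\R$.\vspace{.05in}

The last statement determines the subalgebras of Witt algebras, though not the Witt algebras themselves up to isomorphism. It shows that entropy sees infinitesimals of the first order and no others. The reason is that \eqref{witt} describes a convex function as the envelope of its tangents of {\em real} slope.

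In \S\ref{bounded} we treat the complete semi-rings whose elements are bounded above by powers of $\rho^{-1}$. We show that $W$ is already a Banach algebra, so that the last completion in \cite{Co} changes nothing. This algebra is semi-simple and its spectrum is the space of characters of the semi-ring. This extends Leichtnam's description of the spectrum to all the algebras of \cite{Co}.\vspace{.05in}

The last section concerns the inverse construction. In characteristic $p$, the Witt functor is an equivalence between perfect rings and strict $p$-rings (\cite{Se}, Chapter II). Theorem \ref{tilt} gives the analogue in characteristic one, for all complete semi-rings: the inverse functor is the dequantization $x\vee y=\lim\,(x^n+y^n)^{1/n}$. For the field $\R$, the analogy between this limit and Fontaine's perfection is due to \cite{CC2}. Theorem \ref{tilt} uses the order as part of the structure. In the absence of division, an inequality $x\leq y$ need not come from an equation $y=x+z$, even approximately. We show nevertheless in Theorem \ref{strict} that, under a weak cancellation property, the order is determined by the two laws. The Witt functor is then fully faithful into the category of semi-rings with no additional structure, and we describe its image. The cancellation property cannot be omitted.

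\section{The entropy integral}

In this section we show that the existence of the integrals \eqref{witt} can always be arranged. All semi-rings are commutative with $0\neq1$, while rings may be zero. In characteristic one we denote the addition by $\vee$, and $x\leq y$ means $x\vee y=y$. The sign $+$ is reserved for the deformed addition.

\subsection{Pairs}\label{pairs}\hfill\vspace{.05in}

Let $\Lambda$ be $\Q$ or $\R$. A semi-ring $R$ of characteristic one is {\em $\Lambda$-perfect} if it is endowed with automorphisms $x\mapsto x^s$, for $s>0$ in $\Lambda$, which are the usual powers for integers $s$ and satisfy $(x^s)^t=x^{st}$ and $x^sx^t=x^{s+t}$. We set $x^0=1$. The paper \cite{CC} uses $\Lambda=\R$, while \cite{Co} uses $\Lambda=\Q$. One has
\begin{equation}\label{mean}
\prod x_i^{s_i}\leq\bigvee x_i\qquad\text{if}\quad s_i\in\Lambda,\ \ s_i\geq0,\ \ \sum s_i=1,
\end{equation}
as one sees by bounding each $x_i$ by $\bigvee x_i$. Moreover
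\begin{equation}\label{smallpower}
xu\leq yu\ \Longrightarrow\ x^su^t\leq y^su^t\qqq s,t>0\ \text{in}\ \Lambda.
\end{equation}
Indeed, $x^nu\leq y^nu$ by induction, and one raises this to the power $s/n\leq t$.

\begin{defn}
A pair $(R,\rho)$ is a $\Lambda$-perfect semi-ring $R$ with a homomorphism $\rmax\to R$, $\lambda\mapsto[\lambda]$, such that $[\lambda]^s=[\lambda^s]$ and $\rho=[1/e]$. A morphism of pairs is a homomorphism of semi-rings which preserves $\rho$.
\end{defn}

For $(K,\rho)$ as in the introduction, $K_\rho$ is a pair with $\Lambda=\R$ and $[\lambda]=\rho^{-\log\lambda}$ (\cite{CC}, Proposition 2.18 and proof of Theorem 2.20). We write $\lambda x$ for $[\lambda]x$, and often $\lambda$ for $[\lambda]$. The {\em $\rho$-adic distance} (\cf \cite{Co}, \S6) is
\begin{equation}\label{dist}
d(x,y)=\inf\{\log\lambda\mid\lambda>1,\ x\leq\lambda y,\ y\leq\lambda x\}\in[0,\infty].
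\end{equation}
One can restrict to $\log\lambda\in\Q$, so morphisms do not increase distances. A pair is {\em complete} if $d$ is separated and complete.

The two laws and the powers are uniformly continuous, hence they extend to the separated completion $\hat R$. If $x_n\to x$, $y_n\to y$ and $x\leq\lambda y$ in $\hat R$, then $d(x_n\vee\lambda y_n,\lambda y_n)\to0$. Thus for any $\lambda'>\lambda$ one has $x_n\leq\lambda'y_n$ in $R$ for large $n$. It follows that the distance of $\hat R$ is again given by \eqref{dist}, so that $\hat R$ is a complete pair. In a complete pair, $\rho$ determines all the $[\lambda]$ by continuity. In the same way one can complete any $\Q$-perfect semi-ring with respect to an invertible $\rho\leq 1$, and the result is a pair.

\subsection{Integrable pairs}\hfill\vspace{.05in}

For $s\in\Lambda\cap[0,1]$ we set
$$
c(s)=e^{S(s)},\qquad T_s(x,y)=c(s)\,x^sy^{1-s},\qquad E_n(x,y)=\bigvee_{k=0}^nT_{k/n}(x,y).
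$$
Note that $c(1/2)=2$, and $c(s)<2$ for $s\neq1/2$.

\begin{defn}
A pair is integrable if for all $x,y\in R$ there is an element $x+y\in R$ such that
\begin{equation}\label{integ}
z(x+y)=\sup_s\,zT_s(x,y)\qqq z\in R,
\end{equation}
and if $[\lambda]+[\mu]=[\lambda+\mu]$ for all $\lambda,\mu\in\R_+$.
\end{defn}

For $\Lambda=\R$ the last condition is automatic, since $c(s)\lambda^s\mu^{1-s}$ has maximum $\lambda+\mu$ (\cite{CC}, Lemma 2.19). Once the least upper bounds exist for $z=1$, \eqref{integ} is just the distributive law. Thus $K_\rho$ is integrable whenever the construction of \cite{CC} applies.

In an integrable pair, $w(x+y)^t=\sup_s wT_s(x,y)^t$ because the powers are automorphisms. As in \cite{CC}, this gives
\begin{equation}\label{three}
w\big((x+y)+z\big)=\sup_s\,w\big(T_s(x,y)+z\big)=\sup_{\alpha+\beta+\gamma=1}\alpha^{-\alpha}\beta^{-\beta}\gamma^{-\gamma}\,w\,x^\alpha y^\beta z^\gamma,
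\end{equation}
where $\alpha,\beta,\gamma\geq0$ lie in $\Lambda$. Hence $(R,+,\cdot)$ is a semi-ring. We denote by $W(R)$ its Grothendieck ring, which is a real algebra, and by $\tau:R\to W(R)$ the natural map. Since $T_s(x\vee y,z)=T_s(x,z)\vee T_s(y,z)$, one has
\begin{equation}\label{join}
(x\vee y)+z=(x+z)\vee(y+z).
\end{equation}
In particular the addition is monotone, and $d(x+x',y+y')\leq\max\{d(x,y),d(x',y')\}$.

\begin{lem}\label{approx}
There are real numbers $\gamma_n\to1$ such that $T_s(x,y)\leq\gamma_nE_n(x,y)$ for all $s,x,y$, in every pair. In an integrable pair one has
\begin{equation}\label{sandwich}
E_n(x,y)\leq x+y\leq\gamma_nE_n(x,y).
\end{equation}
Every complete pair is integrable, and every morphism from an integrable pair to a complete pair preserves $+$.
\end{lem}

\proof Let $\gamma_n$ be the maximum of $c(s)/c(s')$ for $|s-s'|\leq1/n$. If $s=(k+t)/n$ with $0\leq k<n$ and $0\leq t\leq1$, then by \eqref{mean}
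$$
T_s\leq\gamma_n\,T_{k/n}^{1-t}\,T_{(k+1)/n}^t\leq\gamma_nE_n.
$$
This proves \eqref{sandwich}. It also gives $E_m\leq\gamma_nE_n$ for all $m,n$, so that $(E_n)$ is a Cauchy sequence. In a complete pair, inequalities pass to the limit, and $\lim E_n$ satisfies \eqref{integ}. For scalars this limit is $[\lambda+\mu]$. A morphism to a complete pair preserves scalars, rational powers and limits, hence it preserves $+$.\endproof

\begin{lem}\label{local}
Let $R$ be an integrable pair and let $u\geq1$. Then the localization $R[1/u]$ and the bounded part $R^b=\{x\mid\exists\lambda,\ x\leq[\lambda]\}$ are integrable pairs, and the maps $R^b\to R\to R[1/u]$ preserve $+$.
\end{lem}

\proof The subset $R^b$ is stable under all the operations. The powers extend to $R[1/u]$ because each $u^s$ becomes invertible. By \eqref{smallpower}, two elements of $R$ satisfy $x\leq y$ in $R[1/u]$ if and only if $ux\leq uy$ in $R$. Let $x,y,z,w\in R$ be such that $zT_s(x,y)\leq w$ in $R[1/u]$ for all $s$. Then $uzT_s(x,y)\leq uw$ in $R$, so $uz(x+y)\leq uw$. This gives \eqref{integ} for such elements, and the general case follows by clearing denominators.\endproof

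\subsection{Existence of the integral}\label{closure}\hfill\vspace{.05in}

Completion may identify distinct elements. The next construction does not. It uses the closure operator which describes injective hulls of ordered monoids in \cite{LBKR}.

\begin{prop}\label{dagger}
Every pair $R$ with $\Lambda=\R$ embeds canonically, with dense image, in an integrable pair $R^\dagger$. If $R$ is integrable then $R^\dagger=R$.
\end{prop}

\proof For $A\subset R$, let $\bar A$ be the set of $x\in R$ such that, for all $z,w\in R$,
$$
(za\leq w\quad\forall a\in A)\ \Longrightarrow\ zx\leq w.
$$
This is a closure operator, and $\bar A\,B\subset\overline{AB}$. Hence the closed subsets form a semi-ring $\cQ$ of characteristic one, with product $\overline{AB}$. In $\cQ$ every family has a least upper bound, the closure of the union, and the product distributes over all of them. One has $\overline{\{x\}}=\{y\mid y\leq x\}$ and $\overline{\{x,y\}}=\overline{\{x\vee y\}}$, so that $x\mapsto\overline{\{x\}}$ embeds $R$ in $\cQ$.

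The automorphisms $x\mapsto x^s$ act on $\cQ$. A closed set $A$ is stable under $\vee$, and $x^sy^t\leq(x\vee y)^{s+t}$. Thus $A^sA^t=A^{s+t}$ in $\cQ$, and $\cQ$ is an integrable pair. Let $R^\dagger$ be the smallest subset of $\cQ$ which contains $R$ and is stable under $\vee$, products, powers and $+$. It is an integrable pair. By \eqref{sandwich}, the $d$-closure of $R$ in $\cQ$ is stable under these operations, so it contains $R^\dagger$. Finally, \eqref{integ} means that $\{T_s(x,y)\}_s$ and $\{x+y\}$ have the same closure. Thus an integrable $R$ is stable under the addition of $\cQ$.\endproof

For any $(K,\rho)$ as in the introduction we now define
$$
W(K,\rho)=W(K_\rho^\dagger).
$$
This is the algebra of \cite{CC} whenever the latter is defined.

\section{The structure of the Witt algebra}

In this section $R$ is an arbitrary integrable pair and $W=W(R)$. We shall repeatedly use the implication
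\begin{equation}\label{absorb}
x+z\leq y+z\ \Longrightarrow\ x\leq y+\eps z\qqq\eps>0.
\end{equation}
To prove it, one gets $nx+z\leq ny+z$ by induction and divides by $n$.

\subsection{The order}\hfill\vspace{.05in}

Let $W_+=\{\tau(a)-\tau(b)\mid a\geq b\}$. For the preorder defined by this cone,
\begin{equation}\label{order}
\tau(x)\leq\tau(y)\iff\exists z\in R,\quad x+z\leq y+z.
\end{equation}
Finitely many such relations can be realized with the same $z$, so this is a partial order.

Recall that an {\em $f$-ring} is a lattice-ordered ring in which $v\wedge w=0$ and $u\geq0$ imply $uv\wedge w=0$. Such a ring is a subdirect product of totally ordered rings (\cite{BP}). In particular, squares are positive and $|vw|=|v||w|$.

\begin{prop}\label{fring}
The algebra $W$ is an $f$-ring, and $\tau(x\vee y)=\tau(x)\vee\tau(y)$.
\end{prop}

\proof Let $a\geq b$ and $a'\geq b'$. Then $T_s(ab',ba')\leq T_t(aa',bb')$ for $t=\max\{s,1-s\}$. Hence $ab'+ba'\leq aa'+bb'$, and $W_+$ is stable under products.

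If $\tau(a)-\tau(b)$ is an upper bound of $\tau(x)$ and $\tau(y)$, then $x+b+z\leq a+z$ and $y+b+z\leq a+z$ for some $z$. By \eqref{join}, $\tau(x\vee y)\leq\tau(a)-\tau(b)$. Thus $\tau$ preserves $\vee$. Any two elements of $W$ have the form $\tau(x)-\tau(b)$, $\tau(y)-\tau(b)$. It follows that $W$ is a lattice and that multiplication by any $\tau(z)$ preserves the lattice operations.

Let $v\wedge w=0$ and $u\geq0$. Choose $z\geq1$ with $u\leq\tau(z)$. Then $0\leq uv\wedge w\leq\tau(z)v\wedge\tau(z)w=0$.\endproof

\subsection{The kernel of $\tau$}\hfill\vspace{.05in}

We now express \eqref{order} using only the operations of characteristic one.

\begin{thm}\label{kernel}
Let $x,y\in R$. Then $\tau(x)\leq\tau(y)$ if and only if there exists $u\geq x$ such that
\begin{equation}\label{crit}
xu\leq yu\vee\rho^nu^2\qqq n\in\N.
\end{equation}
\end{thm}

\proof Assume \eqref{crit}, \ie $xu\leq(y\vee\eps u)u$ for all $\eps>0$. For $0<s<1$, \eqref{smallpower} gives
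$$
T_s(x,u)\leq T_s(y\vee\eps u,u)=T_s(y,u)\vee c(s)\eps^su.
$$
Taking $\eps$ small we get $T_s(x,u)\leq y+u$. This also holds for $s=0,1$, since $x\leq u$. Thus $x+u\leq y+u$.

Conversely, assume $x+z\leq y+z$ and put $u=y+z$. By \eqref{join} we can replace $x$ by $x\vee y$, so that $y\leq x$ and $x+z=u$. We fix $\eta>0$ and show that $xu\leq yu\vee\eta u^2$.

Since $S(r)/r\to\infty$ as $r\to0$, there is a rational $r\in(0,1)$ such that $\kappa=(c(r)\eta^r)^{1/(1+r)}>1$. By \eqref{mean},
\begin{equation}\label{kappa}
\kappa\,yz=\big(yT_r(y,z)\big)^{1/(1+r)}\big(\eta z^2\big)^{r/(1+r)}\leq yu\vee\eta z^2.
\end{equation}
Choose $\eps>0$ with $1+\eps\leq\kappa$ and $\eps(1+\eps)\leq\eta$, and set
$$
x'=x\vee\eps z,\qquad y'=y\vee\eps z,\qquad u'=u\vee(1+\eps)z=x'+z=y'+z.
$$
Let $m$ be an integer with $t=1/m\leq\eps/(1+\eps)$. The function $c(s)\eps^s$ increases on $[0,t]$, and $y'\geq\eps z$. Hence $T_s(y',z)\leq T_t(y',z)$ for $s\leq t$. For $s\geq t$ one has $x'^t\,y'^s\leq y'^t\,x'^s$. Therefore
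$$
x'^t\,u'=\sup_{s\geq t}\,x'^t\,T_s(y',z)\leq y'^t(x'+z)=y'^t\,u'.
$$
Applying this $m$ times we obtain $x'u'\leq y'u'$. Using $z\leq u$ and \eqref{kappa}, we conclude that
$$
xu\leq y'u'\leq yu\vee(1+\eps)yz\vee\eps(1+\eps)u^2\leq yu\vee\eta u^2.
$$
\endproof

We say that $R$ is {\em semi-cancellative} if $x\leq u$ and $xu\leq yu$ imply $x\leq y$. Every multiplicatively cancellative semi-ring has this property. Conditions of this type occur in the description of radical congruences in \cite{JM}.

\begin{cor}\label{answer}
$(1)$~The map $\tau:R\to W(R)$ is injective if and only if $R$ is semi-cancellative and, for all $x,y,z\in R$,
\begin{equation}\label{archi}
(x\leq y\vee\rho^nz\quad\forall n\in\N)\ \Longrightarrow\ x\leq y.
\end{equation}

$(2)$~One has $W(K,\rho)=0$ if and only if there exists $z\in K$ such that $\rho^nz\geq1$ for all $n\in\N$.
\end{cor}

\proof $(1)$ Since $\tau$ preserves $\vee$, it is injective if and only if $\tau(x)\leq\tau(y)$ implies $x\leq y$. The two conditions are necessary by Theorem \ref{kernel}, where for \eqref{archi} one takes $u=x\vee z$. If they hold, then \eqref{crit} gives first $x\leq y\vee\rho^nu$ and then $x\leq y$.

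$(2)$ Apply the theorem to $x=1$, $y=0$ in $R=K_\rho^\dagger$. If $1\leq u\leq\rho^nu^2$ for all $n$, then $z=u^2$ satisfies $\rho^nz\geq1$. Conversely, given such a $z$ one takes $u=z$. By density, $z$ is bounded above by some $z'/\rho^m$ with $z'\in K$, and then $\rho^nz'\geq1$ for all $n$.\endproof

\begin{example}{\rm Let $X$ be compact, $K=C(X,[0,1])$ and $\rho=e^{-T}$. The case where the temperature $T$ is everywhere positive is Example 2.21 of \cite{CC}. For any continuous $T\geq0$ the pair $K_\rho$ is complete. Theorem \ref{kernel} shows that $\tau(f)=\tau(g)$ exactly when $f=g$ on the open set $\{T>0\}$. Thus $W(K,\rho)\neq0$ if and only if this set is non-empty, and $\tau$ is injective if and only if it is dense.
}\end{example}

\subsection{The nilradical}\hfill\vspace{.05in}

\begin{thm}\label{nil}
The nilradical of $W(R)$ is
$$
N=\{\tau(x)-\tau(y)\mid d(x,y)=0\}.
$$
It satisfies $N^2=0$, and it is the kernel of $W(R)\to W(\hat R)$.
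\end{thm}

\proof Let $N$ be the displayed set. If $d(x,y)=0$, then $x^sy^{1-s}\leq\lambda(xy)^{1/2}$ for all $\lambda>1$. Since $c(s)<2$ for $s\neq1/2$, we get $x+y=2(xy)^{1/2}$. If also $d(x',y')=0$, then
$$
xx'+yy'=2(xx'yy')^{1/2}=xy'+yx'.
$$
Thus the product of two elements of $N$ is zero.

To see that $N$ contains all nilpotent elements, it suffices to show that $w^2\in N$ implies $w\in N$. Write $w=\tau(x)-\tau(y)$. Then $x^2+y^2+b+v=2xy+a+v$ for some $a,b,v$ with $d(a,b)=0$. With $z=(b+v)^{1/2}$ this gives
$$
x^2+y^2+z^2\leq\lambda(2xy+z^2)\qqq\lambda>1.
$$
Put $X=2x+y+z$ and $Y=x+2y+z$, so that $w=\tau(X)-\tau(Y)$, $X\leq2Y$ and $Y\leq2X$. There is a polynomial $h$ in $x,y,z$, with coefficients in $\N$, such that $X^2+Y^2=x^2+y^2+z^2+h$ and $2XY=2xy+z^2+h$. Hence $X^2+Y^2\leq2\lambda XY$ for all $\lambda>1$. For $Q_n=\sum_{j=0}^{n-2}(j+1)X^{n-2-j}Y^j$ one has the polynomial identity
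$$
X^n+(n-1)Y^n+2XYQ_n=nXY^{n-1}+(X^2+Y^2)Q_n.
$$
Thus $v_n=2XYQ_n$ satisfies $X^n+v_n\leq nXY^{n-1}+(\lambda-1)v_n+v_n$. Since $v_n$ is bounded by a multiple of $Y^n$, \eqref{absorb} gives $X^n\leq(2n+1)Y^n$. Taking $n$-th roots and exchanging $X$ and $Y$, we get $d(X,Y)=0$, \ie $w\in N$.

Clearly $N$ maps to zero in $W(\hat R)$. Suppose that $x,y\in R$ have the same image there. Every element of $\hat R$ is bounded above by one of $R$. By \eqref{absorb} there is $z\in R$ such that $x\leq y+\eps z$ and $y\leq x+\eps z$ in $\hat R$, for all $\eps>0$. Then $d(x+z,y+z)=0$, and $\tau(x)-\tau(y)\in N$.\endproof

By Lemma \ref{approx}, it follows that $W(R)/N$ is functorial for all morphisms of pairs, whether or not they preserve the integrals.

\section{Bounded pairs and the Gelfand spectrum}\label{bounded}

In this section $R$ is an integrable pair which is {\em bounded}, \ie $R=R^b$. Let $X(R)$ be the set of morphisms of pairs $\chi:(R,\rho)\to(\rmax,1/e)$. It is compact for the topology of pointwise convergence, and $X(R)=X(\hat R)$. By Lemma \ref{approx}, each $\chi$ transforms $+$ into the ordinary addition. We thus get a homomorphism of algebras and of lattices
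$$
\Gamma:W(R)\to C(X(R),\R),\qquad\Gamma(\tau(x))(\chi)=\chi(x).
$$

\begin{prop}\label{points}
$(1)$~If $R$ is complete, then $\Gamma$ is injective.

$(2)$~In general, if $y\geq1$ and $\chi(x)\leq\chi(y)$ for all $\chi\in X(R)$, then $x\leq\lambda y$ for all $\lambda>1$.
\end{prop}

\proof $(1)$ The element $1$ is a strong unit of the vector lattice $W(R)$. Suppose that $\tau(a)-\tau(b)\leq\eps$ for all $\eps>0$. By \eqref{absorb} and boundedness, $a\leq b+2\eps$. Hence $a+1\leq(1+2\eps)(b+1)$, and in the limit $a+1\leq b+1$. Thus $W(R)$ is archimedean. By Yosida's theorem \cite{Yo}, the linear lattice homomorphisms $\ell:W(R)\to\R$ with $\ell(1)=1$ separate points. The kernel of $\ell$ is an ideal, since $|vw|\leq\lambda|w|$ when $|v|\leq\lambda$. Hence $\ell$ is multiplicative and $\ell\circ\tau\in X(R)$.

$(2)$ By \S\ref{pairs} we may replace $R$ by $\hat R$. Then $\tau(x)\leq\tau(y)$ by $(1)$, and \eqref{absorb} gives $x\leq y+\eps\leq(1+\eps)y$.\endproof

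Following \cite{Co}, \S6, we set $\|x\|=\inf\{\lambda\mid x\leq[\lambda]\}$ for $x\in R$, and
$$
\|w\|=\inf\{\|a\|+\|b\|\mid w=\tau(a)-\tau(b)\}\qqq w\in W(R).
$$
This is a submultiplicative semi-norm, and $|\Gamma(w)|\leq\|w\|$. Up to the inversion of $\rho$, the completed semi-rings of \cite{Co} are bounded complete pairs, and $\overline W$ is defined there as the completion of $W(R)$.

\begin{thm}\label{banach}
Let $R$ be a bounded complete pair. Then $W(R)$ is a Banach algebra for $\|\cdot\|$. Its complexification is semi-simple, with Gelfand spectrum $X(R)$.
\end{thm}

\proof By Proposition \ref{points}, $\|\cdot\|$ is a norm. For completeness, it suffices to show that $\sum\tau(a_n)$ converges when $\sum\|a_n\|<\infty$. For $\delta>0$, the sequence $\delta+a_{k+1}+\dots+a_m$ is Cauchy for $d$ as $m\to\infty$. Its limit $t_{k,\delta}$ satisfies
$$
\|t_{k,\delta}\|\leq\delta+\sum_{n>k}\|a_n\|,\qquad t_{0,1}+\delta=1+a_1+\dots+a_k+t_{k,\delta}.
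$$
As $\delta$ is arbitrary, the series converges to $\tau(t_{0,1})-1$.

Next, let $w=\tau(a)-\tau(b)$ satisfy $0<\delta\leq\Gamma(w)<M$. For $r\in[\delta,M]$ one has
$$
\frac1r=\frac2\delta-\frac r{\delta^2}+\int_\delta^M2t^{-3}\max\{r-t,0\}\,dt,
$$
and $(w-t)\vee0=\tau(a\vee(b+t))-\tau(b)-t$. The map $p(t)=2t^{-3}(a\vee(b+t))$ is uniformly continuous from $[\delta,M]$ to $(R,d)$. Its Riemann sums for the law $+$ therefore converge to some $P\in R$, with $\chi(P)=\int\chi(p(t))\,dt$ for all $\chi$. Hence $1/\Gamma(w)$ lies in the range of $\Gamma$, and $w$ is invertible.

Suppose that the elements of an ideal of $W(R)\otimes\C$ have no common zero in $X(R)$. By compactness the ideal contains a sum $\sum w_j\bar w_j$ which is everywhere positive, hence invertible. Thus the maximal ideals correspond to the points of $X(R)$. Their intersection is zero by Proposition \ref{points}.\endproof

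In contrast with the case of semi-fields, $\Gamma$ need not be surjective. If $R$ consists of $0$ and of the exponentials of the continuous convex functions on $[0,1]$, with $\rho=1/e$, then every element of $W(R)$ is a difference of two convex functions.

\section{Witt algebras and dual numbers}

We now determine the algebras which embed in a Witt algebra. We begin with a family of examples, which turns out to be universal.

\subsection{Reduced powers}\hfill\vspace{.05in}

Let $D=\R[\epsilon]/(\epsilon^2)$. For a filter $\cF$ on a set $I$, the {\em reduced power} $D^I/\cF$ is the quotient of $D^I$ by the ideal of the families which vanish on some member of $\cF$.

\begin{prop}\label{redpower}
Every reduced power of $D$ is isomorphic to $W(K,\rho)$ for some perfect semi-field $K$ in which the integrals \eqref{witt} exist.
\end{prop}

\proof Endow the group $G=\R\times\R_+^*\times\R$ with the lexicographic order and the powers $(a,b,v)^s=(sa,b^s,sv)$, and let $\rho=(0,1/e,0)$. For $x=(a,b,v)$ and $y=(a',b',v')$, the supremum \eqref{witt} is attained. If $a>a'$ it equals $x$. If $a=a'$ it is attained at $s=b/(b+b')$, and
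$$
x+y=\Big(a,\ b+b',\ \frac{bv+b'v'}{b+b'}\Big).
$$
Let $K$ consist of $0$ and of the families $(a_i,b_i,v_i)\in G^I$ such that $\{i\mid a_i=0\}\in\cF$. This is a perfect semi-field, in which the integrals exist and are computed coordinatewise. The formula $(a_i,b_i,v_i)\mapsto(b_i+b_iv_i\epsilon)$ defines a surjective homomorphism $W(K,\rho)\to D^I/\cF$.

Let $x,y\in K\setminus\{0\}$ have the same image. Then they agree on some $J\in\cF$. Choose $z\in K$ whose first coordinate is zero on $J$ and exceeds those of $x$ and $y$ outside $J$. Then $x+z=y+z$, which proves injectivity.\endproof

In particular, infinitesimal elements of $K$ can produce nilpotent elements of $W(K,\rho)$, and infinitely large elements can produce non-archimedean residue fields.

\subsection{Vanishing at the second order}\hfill\vspace{.05in}

The next lemma is the main step. The idea is that a non-zero $v$ as in its statement could be subtracted from $a+b$, up to a constant, without going below any $T_s(a,b)$. Some care is needed because the element $z$ in \eqref{order} has to be independent of $s$.

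\begin{lem}\label{key}
Let $R$ be an integrable pair and let $v,w\in W(R)$. If $0\leq v\leq w^2$ and $w^kv=0$ for some $k\geq1$, then $v=0$.
\end{lem}

\proof We may assume that $k$ is even. Since $0\leq v^{k+1}\leq w^{2k}v=0$, Theorem \ref{nil} gives $v=\tau(x)-\tau(y)$ with $d(x,y)=0$. Replacing $x$ by $x\vee y$, we have $y\leq x$. Write $w=\tau(a)-\tau(b)$.\vspace{.05in}

{\em Step 1: normalization.} For $u\geq1$, the map $W(R)\to W(R[1/u])=W(R)[1/\tau(u)]$ is injective, because $|h|\leq|\tau(u)h|$ for all $h$. We may therefore invert such elements freely.

The two relations $v\leq w^2$ and $w^kv=0$ hold in $R$ after moving the negative terms to the other side and adding some $z$ to both sides. Choose $u\geq1\vee a\vee b\vee x\vee z$, and divide the two relations by $u^2$ and $u^{k+2}$ respectively. This shows that $a/u$, $b/u$, $x/u^2$, $y/u^2$ satisfy the same hypotheses in the pair $R[1/u]^b$. By Lemma \ref{local} we may thus assume that $R$ is bounded.

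Adding $1$ to $a,b,x,y$, we may assume that they lie between $1$ and a constant $C$, and then that they are invertible. Replacing $v$ by $v/\tau(y)$, we arrive at
$$
v=\tau(\xi)-1,\qquad\xi\geq1,\qquad d(\xi,1)=0.
$$
Write $w^k=\tau(A)-\tau(B)$. Since $w^kv=0$, there is $z\geq1$ such that
$$
U:=A+B\xi+z=A\xi+B+z,
$$
and we may assume that $U$ is invertible.\vspace{.05in}

{\em Step 2: for $s\neq1/2$, one has $\xi\,T_s(a,b)\leq a+b$ in $R$.} Let $g=T_{1/2}(a,b)/T_s(a,b)$, and let $Y\subset X(R)$ be the compact set where $\chi(g)\leq1$. Since $c(s)<2$, one has $\chi(a)\neq\chi(b)$ on $Y$, hence $\chi(A)>\chi(B)$. Choose $0<\mu<1$ with $\mu\chi(A)>\chi(B)$ on $Y$. Then $\chi(\mu A+\mu^{-1}B+z)<\chi(U)$ on $Y$. So for $r=1/m$ small enough, the element
$$
f=\mu^{-2r}(\mu A+\mu^{-1}B+z)/U
$$
satisfies $\chi(f)<1$ on $Y$.

By \eqref{three}, $\xi^rU$ is the least upper bound of the elements $\xi^{r+\beta}M$, where $M=\alpha^{-\alpha}\beta^{-\beta}\gamma^{-\gamma}A^\alpha B^\beta z^\gamma$. If $\alpha\geq\beta+r$, then
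$$
\xi^{r+\beta}M\leq\xi^\alpha M\leq A\xi+B+z=U.
$$
If $\alpha<\beta+r$, then $d(\xi,1)=0$ gives
$$
\xi^{r+\beta}M\leq\mu^{-r}M\leq\mu^{-2r}\mu^{\alpha-\beta}M\leq fU.
$$
Thus $\xi^r\leq1\vee f$. By induction $\xi^{jr}\leq1\vee\xi^{(j-1)r}f$, so that
$$
\xi^n\leq1\vee\lambda f\qqq n\in\N,\ \lambda>1.
$$
Choose $\lambda>1$ with $\lambda^2\chi(f)<1$ on $Y$. On the compact set where $\lambda^2\chi(f)\geq1$ one has $\chi(g)>1$. Hence $\chi(\lambda^2f)\leq\chi(1\vee g^n)$ on all of $X(R)$ for large $n$. Proposition \ref{points} gives $\lambda f\leq1\vee g^n$. Therefore $\xi^n\leq(1\vee g)^n$, \ie $\xi\leq1\vee g$, and $\xi T_s\leq T_s\vee T_{1/2}\leq a+b$.\vspace{.05in}

{\em Step 3: conclusion.} Let $n\geq8C^2$ be an integer and $\zeta=\xi^{1/n}$. Since $N^2=0$, one has $\tau(\zeta)=1+v/n$. Put
$$
\Delta=\tau(a+b)-\tau(T_{1/2}(a,b))=\big(\tau(a^{1/2})-\tau(b^{1/2})\big)^2.
$$
Then $v\leq w^2\leq4C\Delta$ and $T_{1/2}(a,b)\leq2C$, so that $(v/n)\,\tau(T_{1/2}(a,b))\leq\Delta$. This means $\tau(\zeta T_{1/2}(a,b))\leq\tau(a+b)$. Hence, for some $z'\in R$, the inequality
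$$
\zeta\,T_s(a,b)+z'\leq a+b+z'
$$
holds for $s=1/2$. By Step 2 it holds for all $s$. By \eqref{three} we get $\zeta(a+b)+z'\leq a+b+z'$, \ie $v\,\tau(a+b)\leq0$. Thus $v=0$.\endproof

\subsection{The embedding theorem}\hfill\vspace{.05in}

\begin{thm}\label{embed}
For a commutative unital $\R$-algebra $A$, the following conditions are equivalent:\vspace{.05in}

$(1)$~$A$ embeds in $W(K,\rho)$ for some perfect semi-ring $K$ of characteristic one and some multiplicatively cancellative $\rho\leq1$.\vspace{.05in}

$(2)$~$A$ embeds in a product of algebras $F[\epsilon]/(\epsilon^2)$, where the $F$ are ordered fields containing $\R$.\vspace{.05in}

$(3)$~$A$ embeds in a reduced power of $\R[\epsilon]/(\epsilon^2)$.
\end{thm}

\proof $(1)\Rightarrow(2)$. Let $v\neq0$ in $W=W(K,\rho)$. Let $J$ be the annihilator of $v$, and let $\ffp$ be a prime ideal minimal over $J$. By minimality, every element of $\ffp$ is sent into $\sqrt J$ by multiplication by some $t\notin\ffp$.

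By Proposition \ref{fring}, $|a|\leq|b|$ and $b\in J$ imply $a\in J$. The same property follows for $\sqrt J$. If $\sum a_i^2\in\ffp$, then $\sum(ta_i)^2\in\sqrt J$ for some $t\notin\ffp$. Hence each $(ta_i)^2\in\sqrt J$, and $a_i\in\ffp$. Thus the residue field $F$ of $\ffp$ is formally real and can be ordered.

We claim that the image of $v$ in $L=W_\ffp/\ffp^2W_\ffp$ is not zero. Otherwise $sv=\sum a_ib_i$, with $s\notin\ffp$ and $a_i,b_i\in\ffp$. Choose $t\notin\ffp$ such that all the $ta_i$, $tb_i$ lie in $\sqrt J$, and put
$$
w=\sum\big(|ta_i|+|tb_i|\big)\in\sqrt J,\qquad v'=|t^2sv|.
$$
Then $0\leq v'\leq w^2$, and $w^kv'=0$ for some $k$. Lemma \ref{key} gives $v'=0$, \ie $t^2s\in J\subset\ffp$, a contradiction.

The maximal ideal $\ffm$ of $L$ has square zero, and a field extension of characteristic zero is formally smooth (\cite{Ma}, Theorem 26.9). Hence $L\simeq F\oplus\ffm$ as an $\R$-algebra. A suitable $F$-linear form on $\ffm$ then yields a homomorphism $W\to F[\epsilon]/(\epsilon^2)$ which does not vanish on $v$.

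$(2)\Rightarrow(3)$. By Tarski's transfer principle, a finite system of polynomial equations and inequations with real coefficients which is solvable in $F$ is solvable in $\R$. Hence $F$ embeds over $\R$ in an ultrapower of $\R$, and $F[\epsilon]/(\epsilon^2)$ embeds in an ultrapower of $D$. A product of reduced powers is a reduced power, indexed by the disjoint union of the index sets.

$(3)\Rightarrow(1)$ follows from Proposition \ref{redpower}.\endproof

\begin{rem}{\rm Theorem \ref{embed} says more than Proposition \ref{fring} together with $N^2=0$. Order the algebra $\R[t,\epsilon]/(\epsilon^2,t^2\epsilon)$ lexicographically, by
$$
1\gg t\gg t^2\gg\dots\gg\epsilon\gg t\epsilon>0.
$$
It is a totally ordered ring whose nilradical has square zero. Every homomorphism to a ring of dual numbers over a field vanishes on $t\epsilon$. Hence this algebra embeds in no $W(K,\rho)$.
}\end{rem}

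\section{Dequantization as the inverse functor}

In this section we take $\Lambda=\Q$. We characterize the semi-rings $(R,+,\cdot)$ which come from complete pairs, and we recover the pair from the semi-ring.

\subsection{Ordered semi-rings}\hfill\vspace{.05in}

An {\em ordered semi-ring} is a semi-ring $A$ with a partial order for which $0\leq1$ and both laws are monotone. If the positive integers are invertible in $A$, then \eqref{dist}, with rational $\lambda$, defines a distance $d$ on $A$ (Thompson's metric \cite{Th}). We say that $A$ is {\em strict} if\vspace{.05in}

$(a)$~the positive integers are invertible in $A$,\vspace{.05in}

$(b)$~$x\mapsto x^n$ is an automorphism of the ordered set $A$, for all $n\geq1$,\vspace{.05in}

$(c)$~$A$ is complete for $d$, and $x\leq qy$ for all rational $q>1$ implies $x\leq y$.\vspace{.05in}

Entropy does not appear in these axioms. It enters through the classical estimate
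\begin{equation}\label{types}
\binom nk\leq c(k/n)^n\leq(n+1)\binom nk.
\end{equation}
Estimates of this kind are a standard tool in the asymptotic theory of preordered semi-rings (\cf \cite{St}, \cite{Fr}, \cite{Vr}).

\begin{thm}\label{tilt}
The functor $(R,\rho)\mapsto(R,+,\cdot,\leq)$ is an isomorphism from the category of complete pairs onto the category of strict ordered semi-rings and monotone homomorphisms. Its inverse is given by
\begin{equation}\label{dequant}
x\vee y=\lim_{n\to\infty}(x^n+y^n)^{1/n},\qquad\rho=\lim_{n\to\infty}(1+1/n)^{-n}.
\end{equation}
\end{thm}

\proof The functor is well defined by Lemma \ref{approx}. Conversely, let $A$ be strict. By $(c)$, the distance is separated and inequalities pass to the limit.

The element $m_n=(x^n+y^n)^{1/n}$ is an upper bound of $x$ and $y$. If $w$ is another one, then $m_n^n\leq2w^n$, so that $m_n\leq(1+1/n)w$. Taking $w=m_k$ we see that $(m_n)$ is a Cauchy sequence. Its limit $x\vee y$ is the least upper bound of $x$ and $y$. By homogeneity the product distributes over $\vee$, and by $(b)$ the semi-ring $(A,\vee,\cdot)$ is $\Q$-perfect. The map $\Q_+\to A$ extends by continuity to $\R_+$ and makes it a complete pair, with $\rho$ as in \eqref{dequant}. If $A$ comes from a complete pair, we recover that pair.

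We check that the entropy law of this pair is the addition of $A$. One has $E_n(x,y)^n=\bigvee_kc(k/n)^nx^ky^{n-k}$. The binomial formula in $A$ and \eqref{types} give
$$
(x+y)^n\leq(n+1)E_n(x,y)^n,\qquad E_n(x,y)^n\leq(n+1)(x+y)^n.
$$
Taking $n$-th roots, we get $E_n(x,y)\to x+y$, as required.

Finally, a monotone homomorphism preserves rational numbers and roots, and it does not increase distances. Hence it preserves the limits \eqref{dequant}.\endproof

As a consequence, entropy is unique without any assumption on the form of the law. For $R=\rmax$ this type of statement goes back to \cite{Bo}.

\begin{cor}
Let $(R,\rho)$ be a complete pair, and let $\oplus$ be any law such that $(R,\oplus,\cdot,\leq)$ is an ordered semi-ring and $1\oplus1=\rho^{-\log2}$. Then $\oplus$ is the entropy law $+$.
\end{cor}

\proof The sum $\nu(n)$ of $n$ copies of $1$ is multiplicative and monotone in $n$. If $2^a\leq n^b\leq2^{a+1}$, then $[2^{a/b}]\leq\nu(n)\leq[2^{(a+1)/b}]$. Hence $\nu(n)=[n]$. Thus $(R,\oplus,\cdot,\leq)$ is strict, and its associated pair is $(R,\rho)$.\endproof

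\subsection{The order is algebraic}\hfill\vspace{.05in}

It remains to remove the order from the data. We first convert an inequality into equations. The method is a one-sided version of the homogeneous functional calculus in vector lattices (\cf \cite{BPR}).

\begin{lem}\label{divide}
Let $x\leq y$ in a complete pair $R$, and let $0<q<1$. Then there exist $g,h\in R$ and $k\geq1$ such that
$$
hy=x^2+y^2,\qquad gy=qxg+y^{k+1}.
$$
\end{lem}

\proof For rational $k\geq0$, let $\cM_k$ be the set of functions on $(0,1]$ which are finite maxima $p(t)=\max_ia_it^{s_i}$, with $a_i>0$ and $s_i\in\Q\cap[0,k]$. Put
$$
p^{[k]}=\bigvee_ia_i\,x^{s_i}y^{k-s_i}\in R.
$$
We show that this is well defined and monotone in $p$. Suppose that $at^s\leq p(t)$ on $(0,1]$, with $s\in\Q\cap[0,k]$. By the separation theorem, $(s,\log a)$ lies in the sum of the convex hull of the $(s_i,\log a_i)$ and of the quadrant $\R_+\times\R_-$. Thus there is a probability vector $(w_i)$ with $\sum w_is_i\leq s$ and $\prod a_i^{w_i}\geq a$. The first condition defines a rational polytope, so we can take for $(w_i)$ one of its vertices, which is rational. Since $x\leq y$, \eqref{mean} gives
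$$
a\,x^sy^{k-s}\leq\prod\big(a_i\,x^{s_i}y^{k-s_i}\big)^{w_i}\leq p^{[k]},
$$
which proves the claim.

The map $p\mapsto p^{[k]}$ preserves $\vee$ and scalars, and satisfies $(pp')^{[k+k']}=p^{[k]}p'^{[k']}$ and $(p^s)^{[sk]}=(p^{[k]})^s$. It extends by continuity to the closure $\cC_k$ of $\cM_k$ for the uniform convergence of logarithms. It commutes with the $E_n$. Hence $\cC_k$ is stable under pointwise addition, and $(p+p')^{[k]}=p^{[k]}+p'^{[k]}$.

If $u\mapsto\log p(e^u)$ is bounded and convex on $(-\infty,0]$, with slopes in $[0,k]$, then approximation by tangents shows that $p\in\cC_k$. Thus $1+t^2\in\cC_1$, and $h=(1+t^2)^{[1]}$ satisfies $hy=(1+t^2)^{[2]}=y^2+x^2$. Likewise $p=1/(1-qt)$ lies in $\cC_k$ for any integer $k\geq q/(1-q)$. Since $p=qtp+1$, the element $g=p^{[k]}$ satisfies $gy=p^{[k+1]}=qxg+y^{k+1}$.\endproof

Let $A$ be any semi-ring in which the positive integers are invertible. We call a preorder $\sqsubseteq$ on $A$ {\em admissible} if\vspace{.05in}

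$\bullet$~$0\sqsubseteq1$ and both laws are monotone,\vspace{.05in}

$\bullet$~$x\sqsubseteq u$ and $xu\sqsubseteq yu$ imply $x\sqsubseteq y$,\vspace{.05in}

$\bullet$~$x\sqsubseteq qy$ for all rational $q>1$ implies $x\sqsubseteq y$.\vspace{.05in}

The intersection of all admissible preorders is admissible. We call it the {\em canonical preorder} of $A$. It depends only on the two laws. Every homomorphism is monotone for the canonical preorders, since the inverse image of an admissible preorder is admissible.

For an admissible preorder, $x^2\sqsubseteq y^2$ implies $x(x+y)\sqsubseteq y(x+y)$, and hence $x\sqsubseteq y$. It follows that
\begin{equation}\label{higher}
x^n\sqsubseteq u,\quad xu\sqsubseteq yu\ \Longrightarrow\ x\sqsubseteq y.
\end{equation}
Indeed, let $m\geq n$ be a power of $2$ and put $u'=ux^{m-n}$. Then $x^m\sqsubseteq u'$ and $x^mu'\sqsubseteq y^mu'$, so that $x^m\sqsubseteq y^m$. Applying \eqref{higher} to the multiplier $u=\sum_{j<n}x^jy^{n-1-j}$ (\cf \cite{Fr}), one sees that $x^n\sqsubseteq y^n$ implies $x\sqsubseteq y$ for every $n\geq1$.

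\begin{thm}\label{strict}
The functor $(R,\rho)\mapsto(R,+,\cdot)$ is an isomorphism from the category of complete semi-cancellative pairs onto a full subcategory of the category of semi-rings. This subcategory consists of the semi-rings in which the positive integers are invertible, every element has roots of all orders, and the distance \eqref{dist} of the canonical preorder is separated and complete.
\end{thm}

\proof Let $R$ be a complete pair and let $\sqsubseteq$ be the canonical preorder of $(R,+,\cdot)$. Let $x\leq y$, let $q\in(0,1)$ be rational, and take $g,h,k$ as in Lemma \ref{divide}. Then $x^2\sqsubseteq hy$, $y^{k+1}\sqsubseteq gy$ and $qxg\sqsubseteq yg$. For $u=h^{k+1}gy$ we obtain
$$
(qx)^{2k+2}\sqsubseteq u,\qquad(qx)u\sqsubseteq yu.
$$
By \eqref{higher}, $qx\sqsubseteq y$. Since $q$ is arbitrary, $x\sqsubseteq y$.

If $R$ is semi-cancellative, then $\leq$ is itself admissible, so it coincides with $\sqsubseteq$. Hence $(R,+,\cdot)$ has the stated properties, and all homomorphisms between such semi-rings are monotone.

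Conversely, let $A$ have the stated properties. Its canonical preorder is antisymmetric since $d$ is separated. The power maps are surjective and reflect the order. Thus $A$ is strict, and the associated pair is semi-cancellative by admissibility. The result now follows from Theorem \ref{tilt}.\endproof

Theorem \ref{strict} applies to all multiplicatively cancellative complete pairs. By Corollary \ref{answer}, it also applies to all complete pairs which inject in their Witt algebra.

\begin{example}{\rm The functor of Theorem \ref{strict} is not full on the category of all complete pairs. Let $R$ consist of $0$ and of the exponentials of the continuous, non-decreasing, convex functions on $[0,1]$. Let $R'=[0,\infty]$, with $0\cdot\infty=0$. With $\vee=\max$ and $\rho=1/e$, both are complete pairs, and $+$ is the ordinary addition. Define $\varphi(f)=f(0)$ if $f$ is constant, and $\varphi(f)=\infty$ otherwise. Then $\varphi:R\to R'$ preserves sums and products. It is not monotone, since $e^t\leq e$ on $[0,1]$.
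}\end{example}

\end{document}
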